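# Supercurrent Flux and Bounds beyond Unitarity for SU(2,2|N) Multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds stronger than unitarity on the UIR's of $SU(2,2|N)$, $N=1,2,3$, that can occur in a superconformal theory with a stress tensor. The input is the local supersymmetry algebra of the supercurrent flux. For $N=1$, the bound $E_0\ge 3J_1$ known for chiral operators extends to all semishort and long multiplets, with the same optimal slope. For $N=2$, the dimension of a chiral multiplet of given isospin grows at least quadratically with its spin. For $N=3$, the $U(1)$ charge is bounded in terms of the distance from the unitarity threshold. Consequences for AdS$_5$ states are given.

## 1. Introduction

The highest weight UIR's of $SU(2,2|N)$ were classified in [1,2]. They label both the operators of a four-dimensional SCFT and the states of its AdS$_5$ dual. Their unitarity bounds and shortening thresholds are the basis for comparing the two spectra [3].

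Not every UIR can appear in a *local* theory, that is, a unitary SCFT with a stress tensor multiplet. The main tool for showing this has been the averaged null energy condition (ANEC) [4,5]. Córdova and Diab used it to bound spinning operators and conjectured $E_0\ge 2\max(J_1,J_2)$ [6]. An argument for their conjecture, assuming causality on a pp-wave background, was given in [7].

For $N=1$, Manenti, Stergiou and Vichi proved that chiral multiplets obey $E_0\ge 3J_1$, and found numerical bounds for the other multiplets with $J_2=0$ [8]. For $N=2$, spinning chiral multiplets with isospin $l=0$ are absent [9]. For $l>0$ the results of [8] give the linear bound $E_0\ge 3J_1+1$, and Banerjee and Buican conjectured $J_1\le l$ [10]. General spins and extended supersymmetry were left open in [8,9].

Here we obtain closed-form bounds for every spin $(J_1,J_2)$ and every type of shortening. Put $y=E_0-r$, with $r$ normalized as in [3], and $x_+=\max(x,0)$. We show that in a local theory

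$$N=1:\qquad (3J_1-E_0)_+^2\le \tfrac45\,y\,(4E_0+3J_1),\tag{1.1}$$

$$N=2:\qquad J_1^2\le 27\,(y-2l+1)^2\,(y+2l)\,(E_0+\tfrac12),\tag{1.2}$$

$$N=2,\ \text{chiral}:\qquad J_1^2\le l\,E_0,\tag{1.3}$$

$$N=3:\qquad (3r-E_0)_+^2\le 105\,y\,(y+\tfrac12)^2\,(E_0+\tfrac12).\tag{1.4}$$

The same bounds hold with $J_1\leftrightarrow J_2$, $r\to-r$. The chiral bound of [8] is the case $y=0$ of (1.1), and the theorem of [9] is the case $l=0$ of (1.3).

Our one dynamical input is the anticommutator of two supercurrent light-ray operators, eq. (2.3) below. It was derived in [11], following the treatment of the bosonic light-ray algebra in [12], and used there to rederive the ANEC. Our results rest on the assumptions of that derivation, which we recall below. The new step is to combine this anticommutator with the special supercharges through the Schwarz inequality.

Section 2 sets up the method. Section 3 treats $N=1,2$ and Section 4 treats $N=3,4$. Section 5 gives applications and states what remains open.

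## 2. The unitarity bounds and the supercurrent flux

We denote a UIR by $D(E_0,J_1,J_2;r,a_1,\dots,a_{N-1})$ and take $N\le3$. The energy is $H=\frac12(P^0+K^0)$. Let $Q_{I\alpha}$, with $I=1,\dots,N$ and $\alpha=1,2$, be the supercharges that raise $H$ by $\frac12$ and are doublets of $J_2$. Let $S^{I\alpha}$ be their adjoints. The algebra gives

$$Y_I\equiv\sum_\alpha\{Q_{I\alpha},S^{I\alpha}\},\qquad \frac1N\sum_I Y_I=H-r,\qquad [Y_I,Q_{K\alpha}]=(1-2\delta_{IK})\,Q_{K\alpha}.\tag{2.1}$$

On the highest weight state the $Y_I$ have eigenvalues $y_1\le\dots\le y_N$, with mean $y$. For $N=2$ they are $y\mp2l$. The unitarity bound for this chirality reads [1,2]

$$y_1\ge 2+2J_2\qquad\text{or}\qquad y_1=J_2=0.\tag{2.2}$$

Equality in the first case gives the semishort multiplets. The second case gives the chiral ones.

### The flux algebra

Write null momenta as $p=\lambda\bar\lambda$, with $\lambda\in\mathbb C^2$ and $p^0=|\lambda|^2$. A function has degree $(m,n)$ if it is homogeneous of degree $m$ in $\lambda$ and $n$ in $\bar\lambda$.

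For $f$ of degree $(1,1)$, let ${\cal E}(f)$ be the energy flux through null infinity, weighted by $f/|\lambda|^2$. Thus ${\cal E}(|\lambda|^2)=P^0$. For $w$ of degree $(0,1)$, let $q_I(w)$ be the flux of the $I$-th supercurrent, normalized so that the $q_I(\bar\lambda_\alpha)$ are Poincaré supercharges. The result we use is ([11], eq. (1.4), mapped to null infinity)

$$\{q_I(w)^\dagger,\,q_I(w')\}={\cal E}(\bar w\,w')\qquad(\text{no sum over }I).\tag{2.3}$$

Its derivation has three steps.

1. Microcausality makes the anticommutator vanish for distinct light rays. The null integrals do not spoil this if the two spins add up to more than $J_0+1$, where the Regge intercept obeys $J_0\le1$ [13]. Here they add up to 3.
2. The contact terms are taken to be null integrals of local operators. This is the closure property of [11,12]. A term with $s>0$ derivatives of the delta function would require an operator of boost weight 2 and dimension $4-s$. The conformal unitarity bounds exclude this, apart from total derivatives along the ray and free fields of helicity 2, which admit no stress tensor.
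3. Integrating over one ray fixes the remaining term by the supersymmetry Ward identity.

Eq. (2.3) implies the ANEC, ${\cal E}(f)\ge0$ for $f\ge0$. It also implies, for any state $\chi$ of finite energy,

$$\|q_I(w)\chi\|^2\le(\chi,{\cal E}(|w|^2)\chi).\tag{2.4}$$

### One-point functions

Take the lowest energy states of the UIR that have $J_1^3=J_1$ and are of highest weight for $SU(N)$. There are $2J_2+1$ of them. Let $\langle\,\cdot\,\rangle$ be the expectation value averaged over these states. It is invariant under $H$, $J_1^3$, the $SU(2)$ generated by $J_2$, and the Cartan subgroup of $U(N)$.

The group generated by $H$ and $J_2$ acts simply transitively on $\mathbb R\times S^3$. One-point functions on the cylinder are therefore constant in an invariant frame, and $J_1^3$ makes them symmetric about one axis of that frame.

The bosonic fields of the stress tensor multiplet that are neutral under the Cartan subgroup are $T_{\mu\nu}$, $N$ currents, and $N-1$ scalars of dimension 2 [14]. They contribute $3$, $2N$ and $N-1$ real constants, respectively. All one-point functions of the multiplet are thus specified by a vector in $\mathbb R^{3N+2}$.

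The stress tensor multiplet is the same representation in every theory, and its normalization is fixed by $T_{\mu\nu}$. Consider the bosonic charges, the operators ${\cal E}(f)$, and the repeated graded commutators of supercharges with one $q_I(w)$. Each is an integral of fields of the multiplet against a kernel that does not depend on the theory. Their expectation values are therefore *universal linear functions* on $\mathbb R^{3N+2}$. We determine them from free fields, as is done for three-point functions in [4,15].

We use the oscillator realization of the free $N=4$ vector multiplet [16], regarded as an $N$-extended theory. One-particle states are functions of $\lambda,\bar\lambda$ and Grassmann variables $\theta^1,\dots,\theta^4$. With $\partial_I=\partial/\partial\theta^I$,

$${\cal E}(f)=f,\quad q_I(w)=w\,\partial_I,\quad Q_{I\alpha}=b_\alpha^\dagger\partial_I,\quad S^{I\alpha}=b_\alpha\theta^I,\quad b_\alpha=\tfrac1{\sqrt2}\Big(\lambda_\alpha+\frac{\partial}{\partial\bar\lambda_\alpha}\Big).\tag{2.5}$$

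The lowest scalar, gaugino and gauge field modes are

$$\varphi_{k,A}\propto\lambda_1^k\,e^{-|\lambda|^2}\prod_{I\in A'}\theta^I,\qquad k=0,1,2,\qquad |A'|=k+2.\tag{2.6}$$

Here $A=A'\cap\{1,\dots,N\}$, and we keep one $A'$ for each $A$. The possible $A$ satisfy $k+N-2\le|A|\le k+2$. This gives $5$, $8$ and $11$ states for $N=1,2,3$, that is, $3N+2$ states.

These states are annihilated by $b_\alpha$. They have $H=1+\frac k2$, $J_1^3=\frac k2$ and $J_2=0$. They have $Y_I=2$ for $I\in A$ and $Y_I=0$ otherwise.

Let $u=(|\lambda_1|^2-|\lambda_2|^2)/|\lambda|^2$. In $\varphi_{k,A}$ the variables $u$ and $|\lambda|^2$ are independent, and $|\lambda|^{-2}$ has mean $2/(k+1)$. The mean of a function of $u$ is

$$[G]_k=\int_{-1}^1\frac{du}2\,(k+1)\Big(\frac{1+u}2\Big)^kG(u).$$

For $k=0,1,2$ this gives $[u]_k=0,\frac13,\frac12$ and $[P_2]_k=0,0,\frac1{10}$, where $P_2=\frac12(3u^2-1)$.

We need two universal functions besides the energy flux. The first is defined for a doublet $w_\alpha$ of degree $(0,1)$:

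$$c_I(w)=\sum_\alpha\big\langle\{S^{I\alpha},q_I(w_\alpha)\}\big\rangle .\tag{2.7}$$

The second is defined for $I\ne K$ and a function $G(u)$. Put $g_{\beta\gamma}=\bar\lambda_\beta\bar\lambda_\gamma G/|\lambda|^2$ and

$$\tau_{IK}(G)=\sum_{\beta,\gamma}\big\langle S^{I\beta}S^{K\gamma}W_{\beta\gamma}\big\rangle,\qquad W_{\beta\gamma}=-\sqrt2\sum_\alpha\{Q_{K\alpha},q_I(\lambda_\alpha g_{\beta\gamma})\}.\tag{2.8}$$

The $S$'s annihilate both our states and the states (2.6). The product in (2.8) can therefore be replaced by $\{S^{I\beta},[S^{K\gamma},W_{\beta\gamma}]\}$, so $\tau_{IK}$ is universal.

We evaluate these on (2.6). Since $b_\alpha\varphi_{k,A}=0$, each $b_\alpha$ acts as $2^{-1/2}\partial/\partial\bar\lambda_\alpha$ on the test function. Euler's theorem gives

$$W_{\beta\gamma}=g_{\beta\gamma}\,\partial_K\partial_I,\qquad \sum_{\beta,\gamma}\frac{\partial^2g_{\beta\gamma}}{\partial\bar\lambda_\beta\,\partial\bar\lambda_\gamma}=\frac{2G}{|\lambda|^2}.$$

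Take a linear combination of the one-point functions of the $\varphi_{k,A}$, with real coefficients $n_{k,A}$. Let $n_k$, $n_k^I$ and $n_k^{IK}$ be the sums of $n_{k,A}$ over all $A$, over $A\ni I$, and over $A\ni I,K$. Write ${\rm div}\,w=\sum_\alpha\partial w_\alpha/\partial\bar\lambda_\alpha$, which below is always a function of $u$. Then

$$\begin{aligned}
\langle{\cal E}(|\lambda|^2G)\rangle&=\sum_k n_k\,(1+\tfrac k2)\,[G]_k,\\
c_I(w)&=\tfrac1{\sqrt2}\sum_k n_k^I\,[{\rm div}\,w]_k,\\
\tau_{IK}(G)&=\sum_k n_k^{IK}\,\tfrac2{k+1}\,[G]_k .
\end{aligned}\tag{2.9}$$

The function $G$ is arbitrary, and ${\rm div}(G\bar\lambda)=2G$. So (2.9) determines all the $n_k$, $n_k^I$ and $n_k^{IK}$. For $N\le2$ these determine the $n_{k,A}$ by inclusion–exclusion. For $N=3$ the only possible ambiguity is a multiple of $(-1)^{|A|}$ on all subsets $A$. It is absent because $A=\emptyset$ does not occur.

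The one-point functions of the $\varphi_{k,A}$ are thus linearly independent and form a basis of $\mathbb R^{3N+2}$. *Hence (2.9) holds for every UIR in every local theory, with unique real $n_{k,A}$.* In an interacting theory these numbers are only coordinates, and we do not assume that they are positive.

In particular,

$$E_0=\sum_k n_k(1+\tfrac k2),\qquad 2J_1=n_1+2n_2,\qquad n_2^I=n_2^{IK}=n_2 .$$

The first line of (2.9) equals $\int\frac{du}2\,\varepsilon\,G$, where the ANEC requires

$$\varepsilon(u)=E_0+3J_1\,u+n_2\,P_2(u)\ \ge0\qquad(-1\le u\le1).\tag{2.10}$$

### Two estimates

The Hermitian form $\sum_\alpha\langle\{X_\alpha^\dagger,X'_\alpha\}\rangle$ on doublets of fermionic operators is nonnegative. Apply the Schwarz inequality to $X_\alpha=Q_{I\alpha}$ and $X'_\alpha=q_I(w_\alpha)$. By (2.1) and (2.3),

$$|c_I(w)|^2\le y_I\,\Big\langle{\cal E}\Big(\sum_\alpha|w_\alpha|^2\Big)\Big\rangle .\tag{2.11}$$

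We use two doublets:

$$v=\tfrac32u\,\bar\lambda-\tfrac12\sigma_3\bar\lambda,\qquad w=(3u^2-\tfrac12)\,\bar\lambda-\tfrac32u\,\sigma_3\bar\lambda .\tag{2.12}$$

Since ${\rm div}(G\sigma_3\bar\lambda)=(1-u^2)G'$, they satisfy

$${\rm div}\,v=3u,\qquad {\rm div}\,w=5P_2,\qquad \sum_\alpha|v_\alpha|^2=\sum_\alpha|w_\alpha|^2=\tfrac14(1+3u^2)\,|\lambda|^2 .$$

With (2.10), and using $\frac14(1+3u^2)\le1$ for the last step,

$$|c_I(v)|^2,\ |c_I(w)|^2\ \le\ y_I\Big(\frac{E_0}2+\frac{n_2}{10}\Big)\ \le\ y_IE_0 .\tag{2.13}$$

The second estimate holds for $|G|\le1$:

$$|\tau_{IK}(G)|\le\kappa\sqrt{y_I\,y_K\,(y_K+1)\,(E_0+\tfrac12)},\qquad\kappa=2+\sqrt2 .\tag{2.14}$$

To prove it, let $\psi$ be one of the normalized states in the average. Put $h_{\alpha\beta\gamma}=\lambda_\alpha g_{\beta\gamma}$, so that $\sum|h_{\alpha\beta\gamma}|^2\le|\lambda|^2$. The contribution of $\psi$ to (2.8) is $-\sqrt2\,(T_1+T_2)$, where

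$$T_1=\sum_{\alpha,\beta,\gamma}\big(S^{K\alpha}Q_{K\gamma}Q_{I\beta}\psi,\ q_I(h_{\alpha\beta\gamma})\psi\big),$$

$$T_2=\sum_{\beta,\gamma}\Big(Q_{K\gamma}Q_{I\beta}\psi,\ \sum_\alpha q_I(h_{\alpha\beta\gamma})\,Q_{K\alpha}\psi\Big).$$

For any $\chi$, both $\sum_\alpha\|Q_{K\alpha}\chi\|^2$ and $\sum_\alpha\|S^{K\alpha}\chi\|^2$ are at most $(\chi,Y_K\chi)$. By (2.1), $Y_K$ equals $y_K+1$ on $Q_I\psi$ and $y_K$ on $Q_KQ_I\psi$. The summed squared norms of the left vectors are therefore at most $y_I(y_K+1)y_K$ in $T_1$ and $y_I(y_K+1)$ in $T_2$.

For the right vectors we use (2.4), and the fact that $P^0$ and $H$ have the same expectation value in an eigenstate of $H$. Their summed squared norms are at most $E_0$ in $T_1$ and $2y_K(E_0+\frac12)$ in $T_2$. The factor 2 comes from the two terms in the sum over $\alpha$. The Schwarz inequality now gives (2.14).

By (2.9), $\tau_{IK}=\tau_{KI}$. So (2.14) may be used with either ordering of the indices.

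## 3. Local bounds and shortening for $SU(2,2|N)$, $N=1,2$

We begin with $N=1$. Positivity of (2.10) at $u=-1$ gives

$$n_2\ge\delta,\qquad \delta\equiv3J_1-E_0 .\tag{3.1}$$

From (2.9), $c_1(w)=n_2/(2\sqrt2)$. Then (2.13) becomes

$$n_2^2\le4y\,\big(E_0+\tfrac15n_2\big).\tag{3.2}$$

The function $t^2/(E_0+t/5)$ increases for $t>0$. If $\delta>0$, we may therefore replace $n_2$ by $\delta$ in (3.2). This proves (1.1), which implies

$$3J_1\le E_0+2\sqrt{yE_0}+\tfrac45\,y .\tag{3.3}$$

The ANEC enters only through (3.1). It is (3.2) that controls the quadrupole $n_2$ once the multiplet is no longer chiral. The same proof works for $N=2,3$ with $y$ replaced by $y_1$.

For chiral multiplets, $y=0$, we recover $E_0\ge3J_1$ [8]. For semishort multiplets, $y=2+2J_2$, we find

$$3J_1\le E_0+2\sqrt{(2+2J_2)E_0}+\tfrac85(1+J_2).\tag{3.4}$$

At any fixed $y$, long multiplets included, $E_0/J_1$ is asymptotically at least 3. Unitarity gives only 1 in this limit, and the conjecture of [6] gives 2. Setting $\delta>E_0/2$ in (1.1) shows that the conjectured inequality $E_0\ge2J_1$ holds whenever $y\le\frac5{88}E_0$.

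The slope 3 is optimal. Take $n$ free vector multiplets, with gauginos $\chi^a$ and field strengths $F^a$, and consider

$$\chi^1_+\cdots\chi^n_+\,(F^1_{++})^m .$$

This is a superconformal primary. The only special supercharge that acts on it turns $F^1_{++}$ into $\chi^1_+$, which is already present. It has $E_0=\frac32n+2m$, $J_1=\frac12n+m$ and $y=2m$. Therefore

$$3J_1=E_0+\tfrac12y ,\tag{3.5}$$

with $E_0$ arbitrarily large at fixed $y$.

We now turn to $N=2$. From (2.9),

$$\sqrt2\,c_I(v)=n_1^I+\tfrac32n_2,\qquad 3\tau_{12}(u)=n_1^{12}+n_2 .$$

Every state (2.6) with $k=1$ has $A\neq\emptyset$, so $n_1=n_1^1+n_1^2-n_1^{12}$. This gives the sum rule

$$2J_1=\sqrt2\,\big(c_1(v)+c_2(v)\big)-3\,\tau_{12}(u).\tag{3.6}$$

For chiral multiplets, $E_0=r+2l$, we have $y_1=0$ and $y_2=4l$. By (2.13) and (2.14), $c_1(v)$, $c_1(w)$ and $\tau_{12}(u)$ vanish. In particular $n_2=0$. The sum rule reduces to $c_2(v)=\sqrt2J_1$, and (2.13) gives $2J_1^2\le4l\cdot E_0/2$. This is

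$$J_1^2\le l\,E_0 ,\tag{3.7}$$

which proves (1.3).

For $l=0$, (3.7) forbids all spinning chiral multiplets, as found in [9]. For $l>0$ it is stronger than $E_0\ge3J_1+1$ whenever $J_1>3l$. For example, with $l=\frac12$ and $J_1=10$, unitarity requires $E_0\ge12$ and the linear bound requires $E_0\ge31$, while (3.7) requires $E_0\ge200$.

For a general multiplet we insert (2.13) and (2.14) in (3.6). Using $y_1\le y_2$ and $\sqrt{y_1(y_1+1)}\le y_1+\frac12$,

$$2J_1\le\big(2\sqrt2+3\kappa(y_1+\tfrac12)\big)\sqrt{y_2(E_0+\tfrac12)}\ \le\ 3\kappa\,(y_1+1)\sqrt{y_2(E_0+\tfrac12)} .\tag{3.8}$$

Since $9\kappa^2/4<27$, this proves (1.2). In every semishort series with fixed $J_2$ and $l$, and for long multiplets at fixed $y$, the spin $J_1$ can thus grow at most like $\sqrt{E_0}$.

## 4. UIR's of $SU(2,2|3)$ and $PSU(2,2|4)$ in a local theory

For $N=3$ the states (2.6) have $|A|=k+1$ or $|A|=k+2$. In both cases

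$$k+2-2|A|=-\frac{|A|\,(|A|-1)}{k+1}.$$

The left side is the value of $2H-\sum_IY_I$ on $\varphi_{k,A}$. The right side is the value of $-\sum_{I<K}\tau_{IK}(1)$. By linearity, every UIR obeys the sum rule

$$3r-E_0=2E_0-3y=-\sum_{I<K}\tau_{IK}(1).\tag{4.1}$$

Averaging (2.14) over the two orderings of each pair gives

$$3r-E_0\le\frac\kappa2\sqrt{E_0+\tfrac12}\ \sum_{I\ne K}(y_K+\tfrac12)\sqrt{y_I}.$$

The sequences $y_I+\frac12$ and $\sqrt{y_I}$ are similarly ordered. Chebyshev's sum inequality and the concavity of the square root then give

$$\sum_{I\ne K}(y_K+\tfrac12)\sqrt{y_I}\ \le\ \frac23\sum_K(y_K+\tfrac12)\sum_I\sqrt{y_I}\ \le\ 6\,(y+\tfrac12)\sqrt y .$$

Since $9\kappa^2<105$, this proves (1.4), which implies

$$E_0<30\,(E_0-r+1)^3 .\tag{4.2}$$

Indeed, suppose $E_0\ge30(y+1)^3$. Then $2E_0-3y\ge1.98E_0$ and $E_0+\frac12\le1.02E_0$. Eq. (1.4) would give $E_0\le28(y+1)^3$, a contradiction.

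In a chiral or semishort series, $y$ is fixed by $J_2$ and the $SU(3)$ representation, and unitarity allows arbitrarily large $r$. By (4.2), *each such series terminates in a local theory*, at a dimension that does not depend on the theory.

For $N=4$, $r$ is a central charge. The stress tensor multiplet contains no singlet current [14], so the anticommutators of the supercharges are integrals of $T_{\mu\nu}$ and the $SU(4)$ currents alone. This gives the known fact that $r=0$ on local operators. The representations with $r\ne0$ contemplated in [3] cannot occur among them. Eq. (4.2) is the $N=3$ counterpart of this statement.

## 5. Applications to the AdS/CFT correspondence

Kaluza–Klein multiplets have small spin, so (1.1)–(1.3) mainly constrain stringy and heavy states. A bulk multiplet that violates one of the bounds is a unitary representation of the AdS$_5$ superalgebra. It nevertheless cannot belong to a quantum gravity theory with a local dual.

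The proof of (1.1) did not use that the state is primary. It applies to any joint eigenstate of $H$, $J_1^3$ and $r$, after averaging over the $SU(2)$ generated by $J_2$. Moreover, the region

$$3J_1^3-H\le\sqrt{\tfrac45\,(H-r)\,(4H+3J_1^3)}\tag{5.1}$$

is a convex cone, because both factors under the root are nonnegative and the geometric mean is concave. Hence (5.1) holds for the mean charges of any state of finite energy.

Being homogeneous, (5.1) survives the classical limit. It constrains the charges of any asymptotically AdS$_5$ solution that describes a state of a local $N=1$ theory. For a solution preserving a supercharge, with $E=r+2J_2$, it reads

$$(3J_1-E)_+^2\le\tfrac85\,J_2\,(4E+3J_1).\tag{5.2}$$

Finally, we indicate how far these bounds may be from the best possible. Every free multiplet with a stress tensor is contained in the $N=4$ vector multiplet. The unitarity bounds of the $4-N$ remaining supercharges then show that all free theories obey

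$$(4-N)(E_0-2J_1)\ge N\,r .\tag{5.3}$$

For $N=0$ this is the conjecture of [6]. For $N=1$ it is saturated by (3.5). For chiral $N=2$ multiplets it is the conjecture $J_1\le l$ of [10].

We have not proved (5.3) for interacting theories. Eq. (1.1) reproduces it to leading order as $y/E_0\to0$, with a correction of order $\sqrt{yE_0}$ in place of $y/2$. Eq. (1.3) restricts possible counterexamples to the conjecture of [10] to $E_0\ge J_1^2/l$, but does not exclude them. The constants in our bounds are not optimized, and at low spin the numerical bounds of [8] may be stronger than (1.1).
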